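# Associative notions of classical computation and the emergence of recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarised semantics of classical logic obtain an involutive negation by giving up the associativity of cut. We show that associativity can be kept, and we determine its price. We construct a semantics of the classical propositional sequent calculus in finite lattices. Negation is strictly involutive, cuts permute freely, and every step of cut elimination that involves no choice is an equality. The semantics separates all $\beta\eta$-distinct simply typed $\lambda$-terms. Our main theorem is a Hauptsatz for it: every proof denotes exactly the join of the cut-free proofs with mix that it reduces to, up to these equalities. The price is general recursion. In every associative theory, a single cut against the excluded middle dominates all the iterates of a program, and in our semantics it computes the least fixed point. We also show that a semantics which identifies each cut with one of its reducts is necessarily polarised, and is associative only if it is trivial.

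## 1 Introduction

### 1.1 The two readings of a classical cut

We are interested in the meaning of the cut rule of classical logic. In the notation of the $L$-calculus, a cut is an expression

$$\langle \mu k.c \mid \mu x.c'\rangle \tag{1}$$

which a programmer would write $\mathbf{let}\ x=\mu k.c\ \mathbf{in}\ c'$. Contraction and weakening allow $c$ to use its return address $k$ any number of times, and $c'$ to do the same with $x$. The cut can be eliminated in two ways.

*By value,* one runs $c$ and starts a copy of $c'$ whenever $c$ returns. The reduct is $c[\mu x.c'/k]$.

*By name,* one runs $c'$ and starts a copy of $c$ whenever $x$ is needed. The reduct is $c'[\mu k.c/x]$.

When neither $k$ nor $x$ occurs, the two reducts are arbitrary proofs $c$ and $c'$ of the same sequent. This is Lafont's example [Girard et al. 1989]: a semantics in which both steps are equalities is trivial. We call this particular cut the *mix* of $c$ and $c'$, and write it $c\sqcup c'$.

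*Polarities.* Girard [1991] lets the cut formula decide which step is an equality. A formula and its negation decide in opposite ways, and one loses the equation

$$\langle t\mid \mu x.\langle u\mid \mu y.c\rangle\rangle \;=\; \langle u\mid \mu y.\langle t\mid \mu x.c\rangle\rangle . \tag{2}$$

Mangel, Melliès and Munch-Maccagnoni [2026] develop the categorical theory of this solution with *dialogue duploids*. As they observe, in a one-sided calculus equation (2) states both that composition is associative and that effects commute. This is the syntactic face of the Hasegawa-Thielecke theorem.

*Orders.* Another solution keeps both steps and reads them as inequalities. The order-enriched models of Führmann and Pym [2006] are symmetric and associative. However, they also demote to inequalities some steps in which no choice is made, such as erasing a premise that ends with a logical rule on the cut formula. We call such steps *forced*.

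| Semantics | Symmetric | Associative | Forced steps are equalities |
|---|---|---|---|
| Call by value, or call by name | no | yes | yes |
| Polarised | yes | no | yes |
| Führmann and Pym | yes | yes | no |
| This paper | yes | yes | yes |

Mangel et al. leave open the relation between the non-deterministic and the polarised approaches. Behind that problem is an older one, in the spirit of Hyland [2002]:

> *Can classical proofs be composed symmetrically and associatively, in such a way that the meaning of a proof is what cut elimination computes from it?*

We answer this question positively.

### 1.2 Cut as a covering condition

We attach to each formula $A$ a finite lattice $W_A$, and negation reverses its order. An element of $W_A$ can be pictured as the content of a channel: a larger element offers more values of formula $A$ and fewer of formula $A^\perp$. Once contents are given to its variables, a proof either succeeds or fails. The two premises of a cut thus determine a lower set and an upper set of $W_A$, and we declare that

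> *a cut succeeds when its two premises cover the lattice.*

This condition is symmetric. Two nested cuts give two universal quantifiers, so (2) holds. We interpret the connectives so that each logical rule produces a single element of the lattice, and this makes the forced steps equalities.

### 1.3 Associativity seen as recursion

The covering condition does not mention evaluation. It nevertheless turns out to be computed by the recursive program

$$U(v)\;=\;c'[v/x]\;\sqcup\; c[\,\mu y.U(v\sqcup y)\,/\,k\,],$$

started at $v=\mu k.c$. The first component is the reduct by name. The second is a reduct by value in which each returned value is added to $v$ before starting again. We show that associativity *forces* the cut (1) to dominate every unfolding of $U$, and that in a finite model the unfoldings reach the cut.

Conversely, recursion can be programmed with a cut. The usual proof of $A^\perp\vee A$ receives an $x$ through one disjunct and sends it back through the other. We cut it against a proof that first offers $u$, and offers $s(x)$ whenever it receives $x$. If everything offered on one side meets everything offered on the other, then $u, s(u), s(s(u)),\dots$ circulate forever.

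> *The associative cut is polarised evaluation with a fixed point, and fixed points are associative cuts.*

### 1.4 Summary and main contributions

We recall the calculus in §2. We show in §3 that resolving each cut in favour of one reduct forces polarities (Theorem 3.1). We build the covering model in §4, and prove that it is sound and separates $\lambda$-terms (Theorems 4.3 and 4.4). A short lemma in §5 isolates our use of associativity. From it we derive the Hauptsatz in §6 (Theorem 6.1) and the recursion theorem in §7 (Theorem 7.1). Earlier work is discussed in §8, and §9 states the limits of the results. The only external theorem used in a proof is Statman's, in Appendix A.

## 2 The unpolarised one-sided $L$-calculus

*Syntax.* Formulae are given by
$$A ::= X \mid X^\perp \mid \textstyle\bigwedge_{i\in I}A_i \mid \bigvee_{i\in I}A_i \qquad (I \text{ finite}).$$
Negation is defined by the De Morgan laws, so that $A^{\perp\perp}=A$. Literals have depth $0$, and each connective adds $1$ to the depth. Every variable carries a formula. Terms and commands are formed as follows.

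- A variable $x:A$ is a term of formula $A$.
- If $x:A$ and $c$ is a command, then $\mu x.c:A^\perp$.
- If $t_i:A_i$ for all $i$, then $(t_i)_{i\in I}:\bigwedge_i A_i$.
- If $t:A_j$, then $\iota_j t:\bigvee_i A_i$.
- If $t:A$ and $u:A^\perp$, then $\langle t\mid u\rangle$ is a command, identified with $\langle u\mid t\rangle$.

An *expression* $E$ is a term or a command. A *value* $V$ is a term that does not begin with $\mu$. We write $\mu\_.c$ when the bound variable does not occur.

A command with free variables among $x_1:A_1,\dots,x_n:A_n$ is a proof of $\vdash A_1^\perp,\dots,A_n^\perp$, with implicit structural rules. This is essentially the symmetric $\lambda$-calculus of Barbanera and Berardi [1996], a one-sided form of the calculus of Curien and Herbelin [2000].

Commands $\langle x\mid V\rangle$ are axioms and logical rules. Commands $c\sqcup c'=\langle\mu\_.c\mid\mu\_.c'\rangle$ are *mixes*. All other commands are *proper cuts*, and the *rank* of a proper cut is the depth of its formula. An expression is *cut-free* when it contains no proper cut. It may contain mixes.

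*Reductions and theories.* The reductions are $\langle\mu x.c\mid u\rangle\to c[u/x]$ and $\langle (t_i)_i\mid\iota_j u\rangle\to\langle t_j\mid u\rangle$.

**Definition 2.1.** A *theory* is a preorder $\sqsupseteq$ on commands and on the terms of each formula, compatible with all the constructors, which satisfies the laws below. We write $\simeq$ for the associated equivalence.

$$\begin{array}{ll}
\text{(R)} & \langle\mu x.c\mid u\rangle\sqsupseteq c[u/x]\\
\text{(F1)} & \langle\mu x.c\mid V\rangle\simeq c[V/x]\\
\text{(F2)} & \langle (t_i)_i\mid\iota_j u\rangle\simeq\langle t_j\mid u\rangle\\
\text{(F3)} & c\sqcup c\simeq c\\
\text{(I)} & \mu x.\langle x\mid t\rangle\simeq t\qquad (x\text{ not free in }t)
\end{array}$$

A theory is *associative* when it also satisfies, for $x\neq y$ not free in $t$ or $u$,

$$\text{(A)}\qquad \langle t\mid \mu x.\langle u\mid \mu y.c\rangle\rangle \simeq \langle u\mid \mu y.\langle t\mid \mu x.c\rangle\rangle .$$

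The laws (F1)–(F3) are the forced steps: in each of them the left-hand side has only one reduct at the root. The law (I) says that the axiom is neutral for cut.

In an associative theory, formulae and commands modulo $\simeq$ form an ordinary category, with a strictly involutive duality. A map $A\to B$ is a command in two variables of formulae $A$ and $B^\perp$.

We write $\sqsupseteq_0$ for the least associative theory. Thus $c\sqsupseteq_0 d$ means that $d$ is obtained from $c$ by reductions, together with uses of (F1)–(F3), (I) and (A) in either direction. If $d$ is moreover cut-free, we call it an *associative normal form* of $c$.

For terms of the same formula, put $t\sqcup u=\mu k.(\langle t\mid k\rangle\sqcup\langle u\mid k\rangle)$ with $k$ fresh.

**Lemma 2.2.** *In any theory, $\sqcup$ is the join, on commands and on terms. Moreover $u\sqsupseteq u'$ implies $E[u/x]\sqsupseteq E[u'/x]$.*

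*Proof.* By (R), $c\sqcup c'$ is above $c$ and $c'$. If $d$ is above both, then $d\simeq d\sqcup d\sqsupseteq c\sqcup c'$ by (F3). The case of terms follows with (I). The last claim is compatibility, applied to one occurrence of $x$ at a time. ∎

*Suspensions and functions.* The unary connectives $\bigwedge A$ and $\bigvee A$ act as suspensions: $\iota t$ is a value for every term $t$. With $\mathrm{force}\ p=\mu k.\langle p\mid (k)\rangle$, the laws (F2) and (I) give $\mathrm{force}(\iota t)\simeq t$. We embed the simply typed $\lambda$-calculus by

$$A\Rightarrow B=\textstyle\bigwedge(A^\perp\vee B),\qquad
\lambda x.t=\big(\mu z.\langle z\mid\iota_1\,\mu x.\langle z\mid\iota_2 t\rangle\rangle\big),\qquad
t\,u=\mu k.\langle t\mid\iota(u,k)\rangle ,$$

where the outer parentheses in $\lambda x.t$ form a unary tuple.

## 3 Deterministic semantics are polarised

We first examine what happens if one insists on choosing. A congruence $\simeq$ satisfying (F1), (F2) and (I) is *deterministic* when every command $\langle\mu x.c\mid\mu y.c'\rangle$ is equivalent to at least one of its two reducts. The choice may depend on $c$ and $c'$ in any way.

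A formula $A$ is *negative* for $\simeq$ when $\langle\mu x.c\mid t\rangle\simeq c[t/x]$ for all $c$ and all $t:A$.

**Theorem 3.1.** *For a deterministic congruence, one of $A$ and $A^\perp$ is negative, for every formula $A$. If the congruence satisfies* (A), *it identifies all commands.*

*Proof.* Given $c$ and $x:A$, let $F_c$ be the unary tuple $(\mu p.c[\mathrm{force}\ p/x])$. It is a value, and for every term $t:A$,
$$\langle F_c\mid\iota\iota t\rangle\simeq c[\mathrm{force}(\iota t)/x]\simeq c[t/x]. \tag{3}$$

Take $x:A$, $y:A^\perp$, and fresh variables $f,g$. Consider the generic cut
$$\big\langle\, \mu x.\langle f\mid\iota\iota x\rangle \;\big|\; \mu y.\langle g\mid\iota\iota y\rangle\,\big\rangle .$$
Suppose that it is equivalent to the reduct that substitutes for $x$. By (F1), equivalence of commands is stable under substitution of values. Substituting $F_c$ for $f$ and $F_{c'}$ for $g$, and using (3), we get $\langle\mu x.c\mid\mu y.c'\rangle\simeq c[\mu y.c'/x]$ for all $c,c'$. With (F1), this says that $A$ is negative. The other reduct makes $A^\perp$ negative.

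Now let $N$ be negative, and let $t=\mu\_.c_1$ and $u=\mu\_.c_2$ have formula $N^\perp$. The left-hand side of (A) is equivalent to $c_1$, and the right-hand side to $c_2$. ∎

A non-trivial associative semantics must therefore give some cuts a meaning different from both reducts.

## 4 The covering model

*Lattices and points.* A *model* assigns a finite lattice $W_X$ to each atom. We define a finite lattice $W_A$ for every formula, in such a way that $W_{A^\perp}=W_A^{\mathrm{op}}$.

Let $T_A$ be the set of lower sets of $W_A$, ordered by inclusion. Then $T_{A^\perp}$ is the set of upper sets of $W_A$. For $t\in T_A$ and $u\in T_{A^\perp}$, define $t\bowtie u\in\{0,1\}$ by
$$t\bowtie u=1\iff t\cup u=W_A .$$

Each $w\in W_A$ determines the *point*
$$\delta_A w=\{b\in W_A : w\not\le b\}\in T_A .$$
The same element, seen in $W_{A^\perp}$, determines $\delta_{A^\perp}w=\{b: b\not\le w\}$, where $\le$ is still the order of $W_A$. We omit the subscript when it is clear.

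**Lemma 4.1.** *Let $v,w\in W_A$, $t\in T_A$ and $u\in T_{A^\perp}$.*

1. *$\delta w\bowtie u=1$ if and only if $w\in u$.*
2. *$t\subseteq\delta w$ if and only if $w\notin t$. In particular $\delta v\subseteq\delta w$ if and only if $v\le w$.*
3. *$\delta(v\vee w)=\delta v\cup\delta w$, and $\delta\bot=\emptyset$.*

*Proof.* The complement of $\delta w$ is $\{b:w\le b\}$. An upper set contains this set exactly when it contains $w$. A lower set avoids it exactly when it avoids $w$. The last item is the definition of joins. ∎

*Connectives.* For $C=\bigwedge_i A_i$, let $J_C$ be the disjoint union of the posets $T_{A_i^\perp}$, with elements written $(i,u)$. Let $W_C$ be the lattice of upper sets of $J_C$, ordered by inclusion. The lattice of a disjunction is the opposite of the lattice of its negation. A family $t_i\in T_{A_i}$ determines the element
$$\mathrm{tup}(t_i)_i=\{(i,u): t_i\bowtie u=1\}\in W_C .$$

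*Interpretation.* An *environment* $\rho$ sends each variable $x:A$ to an element of $T_A$. A term of formula $A$ denotes an element of $T_A$, and a command denotes $0$ or $1$:

$$\begin{aligned}
[\![x]\!]\rho&=\rho(x)\\
[\![\mu x.c]\!]\rho&=\{w\in W_A : [\![c]\!]\rho[x\mapsto\delta_A w]=1\} && (x:A)\\
[\![(t_i)_i]\!]\rho&=\{w\in W_C:\mathrm{tup}([\![t_i]\!]\rho)_i\not\subseteq w\}\\
[\![\iota_i u]\!]\rho&=\{w\in W_C:(i,[\![u]\!]\rho)\in w\}\\
[\![\langle t\mid u\rangle]\!]\rho&=[\![t]\!]\rho\bowtie[\![u]\!]\rho .
\end{aligned}$$

Here $C$ is the formula of the tuple, and the negation of the formula of the injection. An environment is *pointed* when it sends every variable to a point.

**Lemma 4.2.**

1. *Denotations are well defined and monotone in $\rho$.*
2. *$[\![E[u/x]]\!]\rho=[\![E]\!]\rho[x\mapsto[\![u]\!]\rho]$.*
3. *In a pointed environment, every value denotes a point.*
4. *The mix of commands denotes the maximum, and $t\sqcup u$ denotes the union.*

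*Proof.* Items 1 and 2 are inductions on the expression, using that $\delta$, $\bowtie$ and $\mathrm{tup}$ are monotone and that elements of $W_C$ are upper sets.

For item 3, a tuple denotes $\delta_C$ of the corresponding $\mathrm{tup}$. An injection $\iota_i u$ denotes $\delta_{C^\perp}m$, where $m$ is the largest upper set of $J_C$ that does not contain $(i,[\![u]\!]\rho)$.

For item 4, $\mu\_.c$ denotes the whole lattice or the empty set, according to the value of $c$, and lattices are non-empty. The case of terms follows by Lemma 4.1(1). ∎

The *theory of the model* is defined by $E\sqsupseteq E'$ when $[\![E]\!]\rho\ge[\![E']\!]\rho$ for all pointed $\rho$.

**Theorem 4.3 (Soundness).** *The theory of every model is an associative theory.*

*Proof.* The relation is compatible with the constructors, since each clause is monotone and binders preserve pointed environments. Fix a pointed $\rho$.

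(R) Suppose that $\langle\mu x.c\mid u\rangle$ denotes $0$. Then some $w$ satisfies $w\notin[\![u]\!]\rho$ and $[\![c]\!]\rho[x\mapsto\delta w]=0$. By Lemma 4.1(2), $[\![u]\!]\rho\subseteq\delta w$. By Lemma 4.2(1,2), $c[u/x]$ denotes $0$.

(F1) The value $V$ denotes a point $\delta w$. By Lemmas 4.1(1) and 4.2(2), both sides denote $[\![c]\!]\rho[x\mapsto\delta w]$.

(F2) By Lemma 4.1(1), the left-hand side denotes $1$ exactly when $(j,[\![u]\!]\rho)\in\mathrm{tup}([\![t_i]\!]\rho)_i$. This is the denotation of the right-hand side.

(F3) and (I) follow from Lemmas 4.2(4) and 4.1(1).

(A) Both sides denote $1$ exactly when $[\![c]\!]\rho[x\mapsto\delta v,\,y\mapsto\delta w]=1$ for all $v\notin[\![t]\!]\rho$ and all $w\notin[\![u]\!]\rho$. ∎

The models retain the computational content of intuitionistic proofs.

**Theorem 4.4 (Separation).** *Let $M$ and $N$ be closed simply typed $\lambda$-terms of the same type, over one atom, which are not $\beta\eta$-equal. Then their denotations are incomparable in some model.*

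The proof is in Appendix A. In particular, the Church numerals are pairwise incomparable for $\sqsupseteq_0$.

## 5 Re-entering a cut

Associativity lets a premise send values back into the cut that it belongs to. The next lemma is the only place where §6 and §7 use (A).

**Lemma 5.1 (Re-entry).** *In an associative theory, let $v:A$ and $e:A^\perp$, and let $K=\mu y.\langle v\sqcup y\mid e\rangle$ with $y$ fresh.*

1. *For every term $t:A$, we have $\langle t\mid K\rangle\simeq\langle v\sqcup t\mid e\rangle\sqsupseteq\langle t\mid e\rangle$.*
2. *If $v\sqsupseteq\mu k.c$, then $\langle v\mid e\rangle\sqsupseteq c[K/k]$.*

*Proof.* We use (A) to exchange the cuts against $t$ and $e$. We use it again to exchange the cut against $t$ with the mix, whose first component does not contain $y$:

$$\begin{aligned}
\langle t\mid K\rangle
&=\big\langle t\mid\mu y.\langle e\mid\mu k.(\langle v\mid k\rangle\sqcup\langle y\mid k\rangle)\rangle\big\rangle\\
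&\simeq\big\langle e\mid\mu k.\langle t\mid\mu y.(\langle v\mid k\rangle\sqcup\langle y\mid k\rangle)\rangle\big\rangle\\
&\simeq\big\langle e\mid\mu k.(\langle v\mid k\rangle\sqcup\langle t\mid\mu y.\langle y\mid k\rangle\rangle)\big\rangle .
\end{aligned}$$

By (I), the last command is equivalent to $\langle v\sqcup t\mid e\rangle$. This gives item 1. For item 2,
$$\langle v\mid e\rangle\simeq\langle v\sqcup v\mid e\rangle\simeq\langle v\mid K\rangle\sqsupseteq\langle\mu k.c\mid K\rangle\sqsupseteq c[K/k].\qquad∎$$

## 6 The associative Hauptsatz

We now prove that the model contains exactly what cut elimination produces.

**Theorem 6.1 (Hauptsatz).** *From a command $c$ and an integer $n\ge1$ one can compute a cut-free command $c_n$, with no new free variables, such that:*

1. *$c\sqsupseteq c_n$ in every associative theory;*
2. *in every model, $c\simeq c_n$ for all sufficiently large $n$.*

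*In item 2, it suffices that $n$ bound the number of elements of the chains of $W_B$, for every subformula $B$ of the formula of a proper cut of $c$.*

Call an expression *$r$-reduced* when all its proper cuts have rank less than $r$.

**Lemma 6.2.** *Let $E$ and $u$ be $r$-reduced, where the formula of $u$ has depth $r$. One can compute an $r$-reduced $E'$ such that $E[u/x]\simeq E'$ in every theory. If $E$ is a value other than $x$, then $E'$ is a value.*

*Proof.* Suppose first that $u$ is a value, and argue by induction on $E$. Since $E$ is $r$-reduced, a command having $x$ as one side is of the form $\langle x\mid V\rangle$. Every other case follows directly from the induction hypothesis.

For $\langle x\mid V\rangle$, the induction hypothesis gives an $r$-reduced value $V'\simeq V[u/x]$. If $u$ or $V'$ is a variable, then $\langle u\mid V'\rangle$ is not a proper cut. Otherwise (F2) replaces it by a command on a formula of depth less than $r$, whose sides are $r$-reduced.

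Suppose next that $u=\mu y.d$, and argue again by induction on $E$. The command $\langle x\mid V\rangle$ now gives $\langle\mu y.d\mid V'\rangle\simeq d[V'/y]$. The first case applies to this last command. ∎

Up to negation, the only new cut formulae that appear in this proof are subformulae of the formula of $u$.

*Unfolding a cut.* Let $t=\mu k.d:A$ and $e=\mu x.d':A^\perp$. For a term $v:A$, define

$$U_0(v)=d'[v/x],\qquad U_{m+1}(v)=d'[v/x]\;\sqcup\;d[\,\mu y.U_m(v\sqcup y)\,/\,k\,],$$

where $y:A$ is fresh.

**Lemma 6.3.**

1. *In every associative theory, $\langle t\mid e\rangle\sqsupseteq U_n(t)$.*
2. *In a model where the chains of $W_A$ have at most $n$ elements, $\langle t\mid e\rangle\simeq U_n(t)$.*
3. *If $A$ has depth $r$ and $t,e$ are $r$-reduced, one can compute an $r$-reduced command equivalent to $U_n(t)$ in every theory.*

*Proof.* (1) We show by induction on $m$ that $v\sqsupseteq t$ implies $\langle v\mid e\rangle\sqsupseteq U_m(v)$. By (R), $\langle v\mid e\rangle\sqsupseteq d'[v/x]$, which settles $m=0$. For the inductive step, note that $v\sqcup y\sqsupseteq t$. Lemma 5.1(2) and the induction hypothesis give
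$$\langle v\mid e\rangle\;\sqsupseteq\; d[\mu y.\langle v\sqcup y\mid e\rangle/k]\;\sqsupseteq\; d[\mu y.U_m(v\sqcup y)/k].$$
We conclude because $\sqcup$ is the join.

(2) One inequality is item 1 with Theorem 4.3. For the other, we prove the following claim by induction on $m$.

> *Let $\rho$ be pointed, with $[\![t]\!]\rho\cup[\![e]\!]\rho=W_A$. Suppose that $[\![v]\!]\rho\supseteq\delta_A a$, and that every chain of $W_A$ with least element $a$ has at most $m$ elements. Then $[\![U_m(v)]\!]\rho=1$.*

The claim is vacuous for $m=0$. Let $m\ge1$. The element $a$ belongs to one of the two sets of the cover.

If $a\in[\![e]\!]\rho$, then $[\![d']\!]\rho[x\mapsto\delta_A a]=1$. By monotonicity, $d'[v/x]$ denotes $1$.

If $a\in[\![t]\!]\rho$, then $[\![d]\!]\rho[k\mapsto\delta_{A^\perp}a]=1$. Let $b\not\le a$. In the environment $\rho[y\mapsto\delta_A b]$, the term $v\sqcup y$ denotes a superset of $\delta_A(a\vee b)$. Since $a\vee b>a$, the induction hypothesis applies, and $U_{m-1}(v\sqcup y)$ denotes $1$. Hence
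$$[\![\mu y.U_{m-1}(v\sqcup y)]\!]\rho\;\supseteq\;\{b:b\not\le a\}\;=\;\delta_{A^\perp}a .$$
By monotonicity, the second component of $U_m(v)$ denotes $1$.

This proves the claim. We apply it with $v=t$ and $a=\bot$, for which $\delta_A a=\emptyset$.

(3) If $v$ is $r$-reduced, then $v\sqcup y$ is equivalent to an $r$-reduced term. Indeed, the only possible new proper cut is $\langle v\mid k'\rangle$ with $k'$ a variable, and (F1) removes it by a renaming. By induction on $m$ and Lemma 6.2, $U_m(v)$ is then equivalent to an $r$-reduced command for every $r$-reduced $v$. ∎

*Proof of Theorem 6.1.* Let $r$ be the largest rank of a proper cut. Choose a proper cut of rank $r$ that contains no other one, so that its sides are $r$-reduced. We replace it by an $r$-reduced command.

- If both sides are values, neither is a variable, and we apply (F2).
- If exactly one side is a value, we apply (F1) and Lemma 6.2.
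- If neither side is a value, we use $U_n$ and Lemma 6.3(3).

Each replacement decreases the number of proper cuts of rank $r$ and creates none of higher rank. The process therefore ends with a cut-free command $c_n$.

Each replacement goes down in every associative theory, by Lemma 6.3(1). All the cut formulae encountered are, up to negation, subformulae of the original ones. So under the stated bound on $n$, each replacement is an equivalence in the model, by Lemma 6.3(2). ∎

Theorems 4.3 and 6.1 together answer the question of §1.1.

**Corollary 6.4.** *In every model, the denotation of a command on pointed environments is the join of the denotations of its associative normal forms. The join is attained by one of them.*

Nothing in the definition of $\sqsupseteq_0$ suggests that the join of the normal forms of a cut should be determined by the joins for its two premises. The corollary shows that it is, and that the operation relating them is $\bowtie$.

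The model is also the least associative extension of its cut-free part. Suppose that an associative theory contains the inequalities of the model between cut-free commands. Then it contains every inequality $c\sqsupseteq d$ of the model with $d$ cut-free, because $c\sqsupseteq c_n\sqsupseteq d$ for large $n$.

When the conclusion consists of literals, we obtain a completeness theorem with no such side condition.

**Corollary 6.5.** *Suppose that all the free variables of $c$ have literal formulae. Take $W_X=\{0<1\}$ for every atom. Given $x:X$ and $y:X^\perp$, let $\rho$ send $x$ and $y$ to the points given by the top elements of their respective lattices, and every other variable to $\emptyset$. Then*
$$c\sqsupseteq_0\langle x\mid y\rangle\iff[\![c]\!]\rho=1 .$$
*In particular the left-hand side is decidable.*

*Proof.* The environment is pointed, and $\langle x\mid y\rangle$ is the only axiom that denotes $1$ in it. Soundness gives one implication. Conversely, $c_n$ is a mix of axioms. If $[\![c]\!]\rho=1$ and $n$ is large, then $c_n$ denotes $1$, so $\langle x\mid y\rangle$ is among these axioms. ∎

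## 7 The recursion theorem

The Hauptsatz unfolds a recursive definition. We now show that recursion is inherent in associativity.

Let $u:A$ and $e:A^\perp$ be terms, and let $s:A$ be a term which may contain a variable $x:A$ not free in $u$ or $e$. Put $C=A\wedge A^\perp$. With fresh variables $z:C$ and $z':C^\perp$, define

$$\begin{aligned}
\mathrm{EM}&=\mu z.\langle z\mid\iota_1\,\mu x.\langle z\mid\iota_2x\rangle\rangle &&:\;C^\perp,\\
\mathrm{R}&=\mu z'.\langle z'\mid(u,\ \mu x.\langle z'\mid(s,e)\rangle)\rangle&&:\;C,\\
\mathrm{Loop}&=\langle\mathrm{EM}\mid\mathrm{R}\rangle .
\end{aligned}$$

The term $\mathrm{EM}$ is the usual proof of the excluded middle. We compare $\mathrm{Loop}$ with the approximations

$$L_0=e,\qquad L_{n+1}=\mu x.\big(\langle x\mid e\rangle\sqcup\langle s\mid L_n\rangle\big)$$

of a loop which may either exit through $e$ or continue with $s$.

**Theorem 7.1 (Recursion).** *In every associative theory, $\mathrm{Loop}\sqsupseteq\langle u\mid L_n\rangle$ for all $n$. In every model and every pointed environment,*
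$$[\![\mathrm{Loop}]\!]\rho=\max_n\,[\![\langle u\mid L_n\rangle]\!]\rho .$$

*Proof of the inequality.* We show by induction on $n$, for all terms $p,q,a,b$, that
$$p\sqsupseteq\mathrm{EM},\quad q\sqsupseteq\mathrm{R},\quad q\sqsupseteq(a,b)\quad\Longrightarrow\quad\langle p\mid q\rangle\sqsupseteq\langle a\mid L_n\rangle . \tag{4}$$

Rename $x$ so that it is not free in $p,q,a,b$. Put $p'=p\sqcup\iota_2x$ and $q'=q\sqcup(s,e)$.

We first re-enter on the side of $p$. With $K=\mu y.\langle p\sqcup y\mid q\rangle$, Lemma 5.1 gives

$$\begin{aligned}
\langle p\mid q\rangle
&\sqsupseteq\langle K\mid\iota_1\,\mu x.\langle K\mid\iota_2x\rangle\rangle\\
&\sqsupseteq\langle (a,b)\mid\iota_1\,\mu x.\langle K\mid\iota_2x\rangle\rangle\\
&\simeq\langle a\mid\mu x.\langle p'\mid q\rangle\rangle .
\end{aligned}$$

We next re-enter on the side of $q$. Let $K'=\mu y.\langle q\sqcup y\mid p'\rangle$ and $h=\mu x'.\langle K'\mid(s[x'/x],e)\rangle$, with $x'$ fresh. Lemma 5.1 and $p'\sqsupseteq\iota_2x$ give

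$$\langle p'\mid q\rangle\;\sqsupseteq\;\langle K'\mid(u,h)\rangle\;\sqsupseteq\;\langle\iota_2x\mid(u,h)\rangle\;\simeq\;\langle K'\mid(s,e)\rangle\;\simeq\;\langle p'\mid q'\rangle .$$

Hence $\langle p\mid q\rangle\sqsupseteq\langle a\mid\mu x.\langle p'\mid q'\rangle\rangle$.

Now $\langle p'\mid q'\rangle\sqsupseteq\langle\iota_2x\mid(s,e)\rangle\simeq\langle x\mid e\rangle$. With (I), this proves (4) for $n=0$. The terms $p',q',s,e$ also satisfy the hypotheses of (4). So if (4) holds for $n$, then $\langle p'\mid q'\rangle\sqsupseteq\langle s\mid L_n\rangle$, and (4) holds for $n+1$.

Finally, re-entry on the side of $\mathrm R$ gives $\mathrm{Loop}\sqsupseteq\langle\mathrm{EM}\mid\mathrm R\sqcup(u,b)\rangle$ for some term $b$. We apply (4) to this command.

*Proof of the equality.* By soundness, it remains to show that $\mathrm{Loop}$ denotes $0$ when every $\langle u\mid L_n\rangle$ does.

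The sets $[\![L_n]\!]\rho$ increase with $n$, so they stabilise. Let $Z\subseteq W_A$ be the complement of their limit. Then

- $Z\not\subseteq[\![u]\!]\rho$,
- $Z\cap[\![e]\!]\rho=\emptyset$,
- $Z\not\subseteq[\![s]\!]\rho[x\mapsto\delta a]$ for every $a\in Z$.

Define an element of $W_C$ by
$$w=\{(1,h): h\in T_{A^\perp},\ h\cap Z\neq\emptyset\}\;\cup\;\{(2,g): g\in T_A,\ Z\subseteq g\}.$$
We show that $w$ belongs to neither premise of $\mathrm{Loop}$.

Take $z\mapsto\delta_C w$. For $a\in Z$ we have $a\notin\delta a$, so $(2,\delta a)\notin w$. Thus $\mu x.\langle z\mid\iota_2x\rangle$ denotes a set $h$ disjoint from $Z$. Then $(1,h)\notin w$, which means $w\notin[\![\mathrm{EM}]\!]\rho$.

Take $z'\mapsto\delta_{C^\perp}w$. Observe that
$$Z\not\subseteq t\ \text{ and }\ Z\cap t'=\emptyset\quad\Longrightarrow\quad\mathrm{tup}(t,t')\subseteq w .$$
Indeed, a set covering $W_A$ with $t$ meets $Z$, and a set covering $W_A$ with $t'$ contains $Z$. By this observation, $\langle z'\mid(s,e)\rangle$ denotes $0$ when $x\mapsto\delta a$ with $a\in Z$. So $\mu x.\langle z'\mid(s,e)\rangle$ denotes a set disjoint from $Z$. A second use of the observation shows that the body of $\mathrm R$ denotes $0$, that is, $w\notin[\![\mathrm R]\!]\rho$. ∎

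Iterating on suspended terms gives fixed points at every formula.

**Corollary 7.2.** *Let $u_0:B$ be a term, and let $F:B$ be a term with a distinguished variable $p:B$. Put $u_{n+1}=F[u_n/p]$. There is a term $Y:B$ such that:*

1. *$Y\sqsupseteq u_n$ for all $n$, in every associative theory;*
2. *$[\![Y]\!]\rho=\bigcup_n[\![u_n]\!]\rho$ in every model, for every pointed $\rho$.*

*If $[\![u_0]\!]\rho=\emptyset$, then $[\![Y]\!]\rho$ is the least fixed point of $t\mapsto[\![F]\!]\rho[p\mapsto t]$.*

*Proof.* Take $A=\bigvee B$, $u=\iota u_0$, $s=\iota F[\mathrm{force}\ x/p]$ and $e=(k)$ with $k$ fresh. Put $Y=\mu k.\mathrm{Loop}$. Since $u$ and $s$ are values, the forced steps give
$$\langle u\mid L_n\rangle\simeq\langle u_0\mid k\rangle\sqcup\dots\sqcup\langle u_n\mid k\rangle .$$
We apply Theorem 7.1. The last claim is Kleene iteration in the finite lattice $T_B$. ∎

*Illustration.* Take $F=f\,p$ and $u_0=x_0$, for variables $f:X\Rightarrow X$ and $x_0:X$. Then $\lambda f.\lambda x_0.Y$ is a closed classical proof which lies above every Church numeral, in every associative theory. By Theorem 4.4, it has infinitely many pairwise incomparable associative normal forms. Under plain reduction it has only finitely many normal forms, by strong normalisation [Barbanera and Berardi 1996].

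## 8 Another way around Joyal's obstruction

Joyal's theorem says that a cartesian category with a dualizing object is a preorder. Mangel et al. [2026] organise the responses to it by what they give up. We follow their example to situate our results.

1) *Giving up symmetry.* Continuation models [Selinger 2001] are associative, but evaluate every cut by value, or every cut by name.

2) *Giving up associativity.* This is the choice of Girard [1991], systematised by Danos, Joinet and Schellinx [1997], and given a categorical form by duploids [Munch-Maccagnoni 2014; Mangel et al. 2026]. Theorem 3.1 shows that it is the only symmetric choice for a semantics that identifies each cut with a reduct.

3) *Giving up the naturality of structural rules.* Here one finds the models of Führmann and Pym [2006], the Boolean categories of Došen and Petrić [2004], and the proof nets of Lamarche and Straßburger [2005]. They keep associativity and admit a mix, but do not treat every proof ending in a logical rule as copyable and erasable. The idempotent nets of Lamarche and Straßburger do eliminate cuts, but each sequent has only finitely many of them, so they identify Church numerals. Bellin, Hyland, Robinson and Urban [2006] analyse more refined axioms, starting from the non-deterministic cut elimination of Urban [2000].

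4) *Keeping both reductions, without permuting cuts.* Barbanera and Berardi [1996] and Urban [2000] obtain terminating, non-confluent calculi. Laird [2001] simulates a non-deterministic procedure by a choice between double-negation translations of each cut. Urban and Ratiu [2006] question whether double-negation translations account for all reductions. A choice between the two reducts is essentially the first level of our $U_n$. Lemma 6.3 shows that associativity demands all the further levels.

5) *Admitting recursion.* This is the route taken here. Structural rules are natural for all values, and cuts permute freely. What we give up is the universal property of the connectives, and that is unavoidable. If every term of some formula were equivalent to a value, as the $\eta$-law for conjunction requires, then (F1) would give $c\sqcup c'\simeq c$, and (R) would make the theory trivial.

*Origins of the ingredients.* After taking complements, $\bowtie$ is the composition of monotone relations, a standard cartesian bicategory [Carboni and Walters 1987]. Such relations have been used for classical proofs, with different structural maps and connectives [Novaković 2011]. The recursion $U$, which accumulates answers and restarts, is reminiscent of the functional of Berardi, Bezem and Coquand [1998]. Deriving recursion from iteration in the presence of control goes back to Filinski [1994].

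It is well known that a cut between two contractions can reduce forever when cuts may permute [Danos et al. 1997; Urban 2000]. The closest precedent of Theorem 7.1 is due to Alcolei, Clairambault, Hyland and Winskel [2018], who found that such a cut has an infinite interpretation in their associative game model of first-order proofs. Our theorem shows that the phenomenon occurs in every associative theory, already for propositional logic, and identifies it with the least fixed point. We know of no earlier symmetric and associative semantics that validates all the forced steps, nor of an analogue of Theorem 6.1 for one.

## 9 Conclusion and future work

Classical proofs admit a composition that is symmetric, associative and determined by cut elimination. It is related to polarised evaluation in both directions: an associative cut is computed by a recursion over the two polarised reducts, and recursion is itself an associative cut.

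The results have definite limits. Normal forms use the mix rule, and the number of unfoldings needed depends on the model. Logical rules act as suspensions, so we impose no permutations between them, and we do not claim that the model satisfies the axioms of Bellin et al. [2006].

Two questions seem the most pressing. The first is to axiomatise the order that the models induce on cut-free proofs. The second is to treat quantifiers, where the analogue of Corollary 6.5 would describe the Herbrand witnesses of a proof with arbitrary cuts.

## Appendix A. A proof of the separation theorem

We use the finite completeness theorem of Statman [1982]: two closed simply typed $\lambda$-terms over one atom which are not $\beta\eta$-equal have different values in the full type hierarchy over some finite set $Q$. We transfer this to the model $W_X=\mathcal P(Q)$ by a logical relation, following the method of Friedman [1975].

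*Abstraction and application.* Let $\mathrm{app}(t,u)$ be the denotation of $f\,x$ when $f\mapsto t$ and $x\mapsto u$. It is monotone in both arguments. Put $D=A\wedge B^\perp$. For a monotone map $g:W_A\to T_B$, define

$$\ell(g)=\big\{z\in W_D:\ \big(1,\{v\in W_A:(2,g(v))\in z\}\big)\in z\big\},\qquad \Lambda g=\mathrm{tup}(\ell(g))\in W_{A\Rightarrow B}.$$

By the clauses of §4, $[\![\lambda x.t]\!]\rho=\delta\Lambda g$ for $g(v)=[\![t]\!]\rho[x\mapsto\delta v]$. Moreover, for every monotone $g$,
$$\mathrm{app}(\delta\Lambda g,\delta v)=g(v). \tag{5}$$

To see this, let $b\in W_B$ and $z=\mathrm{tup}(\delta_A v,\delta_{B^\perp}b)$. By Lemma 4.1(1), $b$ belongs to the left-hand side of (5) exactly when $z\in\ell(g)$. By the same lemma, $(2,g(v'))\in z$ exactly when $b\in g(v')$, and $(1,h)\in z$ exactly when $v\in h$. So $z\in\ell(g)$ exactly when $b\in g(v)$.

*The relation.* We relate elements $d$ of the full hierarchy at type $A$ to elements $w\in W_A$.

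- At $X$, we put $d\sim w$ when $w=\{d\}$.
- At $A\Rightarrow B$, we put $d\sim w$ when, for all $a\sim v$, there is $v'$ with $d(a)\sim v'$ and $\mathrm{app}(\delta w,\delta v)=\delta v'$.

We prove two properties together, by induction on the type.

(i) If $d\sim w$, $d'\sim w'$ and $w\le w'$, then $d=d'$.

(ii) Every $d$ is related to some $w$.

Both are clear at $X$. Consider the type $A\Rightarrow B$.

For (i), given $a$, choose $v$ with $a\sim v$ by (ii). By monotonicity of $\mathrm{app}$ and Lemma 4.1(2), the elements related to $d(a)$ and $d'(a)$ through $v$ are comparable. So $d(a)=d'(a)$ by (i) at $B$.

For (ii), choose $v_b$ with $b\sim v_b$ for each $b$ of type $B$, and put
$$g(v)=\delta\bigvee\{\,v_{d(a)}: a\sim v_0\text{ for some }v_0\le v\,\}.$$
This map is monotone. By (i) at $A$, we have $g(v)=\delta v_{d(a)}$ whenever $a\sim v$. So $d\sim\Lambda g$ by (5).

*Conclusion.* Let the free variables of a $\lambda$-term be interpreted by elements $d_i$ in the hierarchy, and by points $\delta w_i$ in the model, with $d_i\sim w_i$. Then the term denotes a point $\delta w$ such that its value in the hierarchy is related to $w$. This is an induction on the term: application follows from the definition of $\sim$, and abstraction follows from (5).

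If the denotations of the closed terms $M$ and $N$ were comparable, then by Lemma 4.1(2) and (i) their values in the hierarchy over $Q$ would be equal. For the set $Q$ given by Statman's theorem, they are not. ∎
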